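\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{mpro}{Proposition}
\newtheorem{mrem}{Remark}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\begin{document}

\title{Necessary and Sufficient Conditions for the Super Polyharmonic Property of PDE Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions in $\R^n$ of the system
$$(-\Delta)^k u_i\ge f_i(u)\ge 0,\qquad \sum_i f_i(u)\ge f(u_1+\cdots+u_m).$$
Chen and Li proved that they are super polyharmonic when $f$ grows like a power greater than one. We determine exactly which continuous functions $f\ge0$ force this property, assuming neither convexity nor monotonicity. For even $k$ the condition is
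$$\int_1^\infty\Big(1+\int_1^\sigma f(\tau^{2k-1})\,d\tau\Big)^{-\frac1{2k}}d\sigma<\infty ,$$
and for odd $k\ge3$ and $n\ge3$ it is $\int_1^\infty f(\tau^{2k-2})\,\tau\,d\tau=\infty$.

For nondecreasing $f$ we also settle the case of different orders. For the H\'enon--Lane--Emden system we settle all orders and all exponents $p,q>0$, which answers a question of Le. As an application, we obtain the equivalence of these PDE systems with integral systems.
\end{abstract}

\section{Introduction}

Many symmetry and Liouville theorems are proved for integral systems, for instance by the {\em method of moving planes in integral forms} of Chen, Li and Ou \cite{CLO}. Before such a theorem can be used for a higher order PDE system, one must know that the solutions of the latter are Riesz potentials. Since no behavior at infinity is prescribed, this comes down to controlling the signs of the intermediate Laplacians.

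Let $u=(u_1,\dots,u_m)$ be a positive solution of
\begin{equation}\label{sys}
(-\Delta)^{k_i}u_i\ge f_i(u),\qquad x\in\R^n,\quad i=1,\dots,m .
\end{equation}
We call $u$ {\em super polyharmonic} if
\begin{equation}\label{sph}
(-\Delta)^ju_i\ge0\quad\mbox{in }\R^n,\qquad 1\le j\le k_i-1,\quad i=1,\dots,m .
\end{equation}
These inequalities are then strict for every nonconstant component (Lemma \ref{means}). We assume that
\begin{equation}\label{hyp}
f_i(u)\ge0,\qquad \sum_{i=1}^mf_i(u)\ge f(w),\qquad w=u_1+\cdots+u_m ,
\end{equation}
where $f:(0,\infty)\to[0,\infty)$ is continuous.

For the equation $(-\Delta)^ku=u^p$ with $p>1$, property (\ref{sph}) is due to Lin \cite{Lin} ($k=2$) and to Wei and Xu \cite{WX}. The main theorem of Chen and Li extends it to systems.

\begin{mpro}[\cite{CL}]\label{pCL}
Let $k_1=\cdots=k_m$. Suppose that $f(t)\ge Ct^p$ for large $t$, with $C>0$ and $p>1$, and that $f$ is bounded away from zero on $[\delta,\infty)$, $\delta>0$. Then all positive solutions of (\ref{sys}), (\ref{hyp}) are super polyharmonic.
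\end{mpro}

Another approach deduces (\ref{sph}) from the decay of averages, as in Caristi, D'Ambrosio and Mitidieri \cite{CDM} and Ng\^o and Ye \cite{NY}. The best growth condition we know that gives such decay is due to Kon'kov and Shishkov \cite[Theorem 2.5]{KS}. They require $f$ to be {\em convex and nondecreasing}, positive on $(0,\infty)$, and to satisfy
\begin{equation}\label{KO}
\int^\infty\Big(\frac t{f(t)}\Big)^{\frac1{2k}}\frac{dt}t<\infty ,
\end{equation}
and they show that this is sharp among the functions $t\log^\lambda(2+t)$. For pure powers with any real exponent, the solvability of the scalar equation was settled by Ng\^o, Nguyen, Phan and Ye \cite{NNPY}.

The arguments of \cite{CL} and \cite{KS} pass averages through the nonlinearity by Jensen's inequality. We do not use it, and we obtain a complete characterization. For $k\ge2$, we say that $f$ satisfies $(C_k)$ if
\begin{align*}
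&\int_1^\infty\Big(1+\int_1^\sigma f(\tau^{2k-1})\,d\tau\Big)^{-\frac1{2k}}d\sigma<\infty &&\mbox{when $k$ is even;}\\
&\int_1^\infty f(\tau^{2k-2})\,\tau\,d\tau=\infty &&\mbox{when $k$ is odd and $n\ge3$;}\\
&\mbox{$f$ is not identically zero near $\infty$} &&\mbox{when $k$ is odd and $n\le2$.}
\end{align*}

\begin{mthm}\label{T1}
Let $n,m\ge1$, let $k_1=\cdots=k_m=k\ge2$, and let $f\ge0$ be continuous.

(i) If $f$ satisfies $(C_k)$, then every positive solution of (\ref{sys}), (\ref{hyp}) is super polyharmonic.

(ii) If $f$ does not satisfy $(C_k)$, then (\ref{sys}) with $f_i(u)=f(w)/m$ has a positive solution none of whose components is superharmonic. When $k$ is odd or $f$ is nondecreasing, this solution can be chosen with equality in (\ref{sys}).
\end{mthm}

\begin{mrem}\label{R1}
For even $k$ and nondecreasing $f$, condition $(C_k)$ is equivalent to (\ref{KO}), because the inner integral lies between $\frac\sigma2f((\frac\sigma2)^{2k-1})$ and $\sigma f(\sigma^{2k-1})$ for $\sigma\ge2$. In general, however, $(C_k)$ allows $f$ to vanish outside an arbitrarily sparse sequence of short intervals, and then $f$ has no positive convex minorant. For odd $k$ and $n\ge3$, it even allows $f$ to decay like $t^{-1/(k-1)}$. Putting $k=1$ in the first integral gives the classical condition of Keller \cite{Ke} and Osserman \cite{Os}. Osgood type conditions for the ordinary differential equation $u^{(n)}=g(u)$ with nonmonotone $g$ were studied by Mydlarczyk \cite{My}.
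\end{mrem}

Proposition \ref{pCL} requires all the orders to be equal. For monotone $f$ we remove this restriction, and the result is again sharp.

\begin{mthm}\label{T2}
Let $k_1,\dots,k_m\ge1$, and let $f\not\equiv0$ be nondecreasing.

(i) If all the $k_i$ are odd, then every positive solution of (\ref{sys}), (\ref{hyp}) is super polyharmonic.

(ii) Otherwise, let $k$ be the largest even number among the $k_i$. Then the conclusion of (i) holds for all $f_i$ satisfying (\ref{hyp}) if and only if (\ref{KO}) holds.
\end{mthm}

Next we turn to the H\'enon--Lane--Emden system
\begin{equation}\label{LE}
\left\{\begin{array}{ll}
(-\Delta)^{k_1}u\ge|x|^{a_1}v^q,&x\in\R^n,\\
(-\Delta)^{k_2}v\ge|x|^{a_2}u^p,&x\in\R^n,
\end{array}\right.
\end{equation}
with $a_1,a_2\ge0$. Chen and Li \cite{CL} treated $p,q>1$ without weights; see also Liu, Guo and Zhang \cite{LGZ}. Le \cite[Theorem 1.3]{Le} recently proved (\ref{sph}) for the weighted equations with $k_1=k_2$, $p,q\ge1$ and $pq>1$. For even order, \cite{Le} also gives unweighted counterexamples when $pq<1$ or $p=q=1$. The case $pq>1$, $\min\{p,q\}<1$ is explicitly left open there. We settle all cases.

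\begin{mthm}\label{T3}
Let $k_1,k_2\ge1$, $p,q>0$ and $a_1,a_2\ge0$.

(i) If $pq>1$, then every positive solution of (\ref{LE}) is super polyharmonic.

(ii) If $pq\le1$ and $k_1$ or $k_2$ is odd, then (\ref{LE}) has no positive solution.

(iii) If $pq\le1$ and $k_1,k_2$ are even, then (\ref{LE}) has a positive solution with $\Delta u>0$ and $\Delta v>0$.
\end{mthm}

As an application, we pass from PDE systems to integral systems. For $2k<n$, let $\gamma_k|x|^{2k-n}$ be the fundamental solution of $(-\Delta)^k$.

\begin{mthm}\label{T4}
Let the $f_i$ be continuous and satisfy (\ref{hyp}) with $f>0$ on $(0,\infty)$. Assume that we are in the case of Theorem \ref{T1}(i), of Theorem \ref{T2}(i), or of Theorem \ref{T2}(ii) with (\ref{KO}). If $2k_i<n$ for all $i$, then positive functions $u_i\in C^{2k_i}(\R^n)$ solve
$$(-\Delta)^{k_i}u_i=f_i(u),\qquad i=1,\dots,m,$$
if and only if they solve
$$u_i(x)=\gamma_{k_i}\int_{\R^n}\frac{f_i(u(y))}{|x-y|^{n-2k_i}}\,dy,\qquad i=1,\dots,m .$$
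The same equivalence holds for (\ref{LE}) with equality signs when $pq>1$.
\end{mthm}

Building on the second order argument of \cite{OAI}, Le proved a Liouville theorem for integral systems, which we quote in Section 5. Combined with Theorem \ref{T4}, it removes the hypothesis $p,q\ge1$ from \cite[Theorem 1.1]{Le}. This corollary is our only result that depends on these two preprints.

\begin{mcor}\label{Cor}
Let $k_1=k_2=k$, $p,q>0$, $pq>1$ and $a_1,a_2\ge0$. If
\begin{equation}\label{sub}
\frac{n+a_1}{q+1}+\frac{n+a_2}{p+1}>n-2k ,
\end{equation}
then (\ref{LE}) with equality signs has no positive solution.
\end{mcor}

\begin{mrem}
Two questions are not decided here. When $k$ is even and $f$ is not monotone, we prove that $(C_k)$ is necessary for inequalities, but not for equations. When the orders differ, our characterization covers only monotone $f$.
\end{mrem}

The main new idea is to replace Jensen's inequality by a lower bound for the volume that a solution occupies near each of its levels. If a solution is small on one part of a ball and large on another, then $u^{1/(2k-1)}$ cannot pass through any intermediate range of values too quickly (Lemma \ref{key}). So the solution cannot avoid the levels at which $f$ is large.

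Section 2 develops this idea for a single inequality. Section 3 contains the proof of Theorem \ref{T3}, and Section 4 those of Theorems \ref{T1} and \ref{T2}. Theorem \ref{T4} and Corollary \ref{Cor} are proved in Section 5. All solutions are classical.

\section{The Super Polyharmonic Property for a Single Inequality}

Consider
\begin{equation}\label{one}
(-\Delta)^ku\ge f(u),\qquad x\in\R^n .
\end{equation}

\begin{thm}\label{single}
Let $k\ge2$. If $(C_k)$ holds, every positive solution of (\ref{one}) is super polyharmonic. If $(C_k)$ fails, there is a positive solution that is not superharmonic, and it can be chosen with equality in (\ref{one}) when $k$ is odd or $f$ is nondecreasing.
\end{thm}

We write $\av uB$ for the average of $u$ over a ball $B$, $LB$ for the concentric ball $L$ times as large, and $B_r=B_r(0)$. A set {\em fills a fraction} $\theta$ of $B$ if it meets $B$ in measure at least $\theta|B|$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$, the orders and the fixed parameters of the statement at hand.

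A ball $B$ of radius $r\ge b$ is covered by at most $(3r/b)^n$ balls of radius $b$ centered in $B$. Hence, for $u\ge0$,
\begin{equation}\label{cover}
\av uB\le3^n\sup_{y\in B}\av u{B_b(y)} .
\end{equation}

For $k\ge1$, let $\PP_k$ be the class of $u\in C^{2k}(\R^n)$ with
$$u\ge0,\qquad \mu:=(-\Delta)^ku\ge0 .$$
The first lemma is a form of Pizzetti's formula. Its part (i) is closely related to \cite{CDM} and to the theory of multiply monotone functions \cite{Wi}.

\begin{lem}\label{means}
Let $u\in\PP_k$, and let $B$ be a ball of radius $r$.

(i) If $\liminf_{R\to\infty}R^{-2}\av u{B_R}=0$, then $u$ is super polyharmonic. Conversely, if $u$ is super polyharmonic, then $\av u{B_R}$ is nonincreasing in $R$, and either $u$ is constant or $(-\Delta)^ju>0$ for $1\le j\le k-1$.

(ii) $\av u{2B}\le C\big(\av uB+r^{2k}\av\mu{2B}\big)$.

(iii) If $k$ is odd, then $\av u{LB}\le CL^{2k-2}\av uB$ for all $L\ge1$, and
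$$\sum_{l\ge0}4^l\av\mu{B_{2^l}}<\infty .$$
\end{lem}

{\bf Proof.} Fix $x$ and put $g(s)=\av u{B_{\sqrt s}(x)}$, with $g(0)=u(x)$. Since
$$\nabla(1-|y|^2)^{j+1}=-2(j+1)(1-|y|^2)^j\,y,$$
induction and integration by parts give
\begin{equation}\label{piz}
g^{(j)}(s)=\frac1{4^jj!\,|B_1|}\int_{B_1}(\Delta^ju)(x+\sqrt s\,y)\,(1-|y|^2)^j\,dy,\qquad0\le j\le k .
\end{equation}
In particular $(-1)^kg^{(k)}\ge0$.

(i) Since $g^{(k)}$ has one sign, each $g^{(j)}$ with $j<k$ is eventually monotone, and so has a limit in $[-\infty,\infty]$. The hypothesis gives $\liminf g(s)/s=0$ for every center $x$. Hence this limit is zero for $1\le j\le k-1$. By downward induction,
\begin{equation}\label{down}
(-1)^jg^{(j)}(s)=\int_s^\infty(-1)^{j+1}g^{(j+1)}\ge0,\qquad1\le j\le k-1 .
\end{equation}
Taking $s=0$ gives $(-\Delta)^ju(x)\ge0$.

Conversely, if $u$ is super polyharmonic, then $g'\le0$. Suppose $(-\Delta)^ju$ vanishes somewhere, with $1\le j\le k-1$. By the strong maximum principle it vanishes identically. Then each $g$ is a bounded polynomial, so $\Delta u\equiv0$, and $u$ is constant by Liouville's theorem.

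(ii), (iii) Let $x$ be the center of $B$. Let $P$ be the polynomial of degree less than $k$ that agrees with $g$ at the points $s_i=r^2(\frac12+\frac i{2k})$, $1\le i\le k$. Since $0\le g(s_i)\le2^{n/2}g(r^2)$, we have $|P(L^2r^2)|\le CL^{2k-2}g(r^2)$. Moreover, for some $\xi\in[r^2/2,L^2r^2]$,
$$g(L^2r^2)-P(L^2r^2)=\frac{g^{(k)}(\xi)}{k!}\prod_{i=1}^k(L^2r^2-s_i).$$
For $L=2$, the right side is at most $Cr^{2k}\av\mu{2B}$ by (\ref{piz}). For odd $k$, it is nonpositive.

Finally, let $k$ be odd and $x=0$. Then $g^{(k-1)}$ is nonincreasing, and it is nonnegative because $g$ is. Thus $\int_0^\infty|g^{(k)}|<\infty$. By (\ref{piz}), $|g^{(k)}(s)|\ge c\av\mu{B_{2^l}}$ for $4^{l+1}\le s\le4^{l+2}$, so the series converges. \eop

\begin{lem}\label{local}
Let $u\in\PP_k$, let $B$ be a ball of radius $r$, and let $\kappa=1+1/n$.

(i) $r^{2k}\av\mu B+r^2\av{|\Delta u|}B+r\av{|\nabla u|}B+\av{u^\kappa}B^{1/\kappa}\le C\av u{2B}$.

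(ii) Let $w=u_1+\cdots+u_m$ with $u_i\in\PP_{k_i}$. If $\av w{2B}\le K\av wB$, then the set $\{w\ge\frac12\av wB\}$ fills a fraction $\theta$ of $B$, where $\theta>0$ depends only on $K$, $n$ and the $k_i$.

(iii) If $\{u\le t\}$ fills a fraction $\theta$ of $B$, then $\av uB\le C_\theta\big(t+r^{2k}\av\mu{2B}\big)$.
\end{lem}

{\bf Proof.} We may take $B=B_1$.

(i) Testing with a cutoff function gives $\int_{B_{3/2}}\mu\le C\int_{B_2}u$. Let $\Gamma$ be a fundamental solution of $(-\Delta)^k$, and write $u=\Gamma*(\mu\chi_{B_{3/2}})+h$, where $h$ is polyharmonic in $B_{3/2}$. The functions $\Gamma$ and $\nabla\Gamma$ are locally integrable, and $\Delta\Gamma$ is a locally finite measure. Young's inequality and the interior estimates for $h$ therefore bound $\Delta u$ and $\nabla u$ in $L^1(B_1)$. Sobolev's inequality bounds the last term.

(ii) Let $E$ be the part of $B$ where $w\ge\frac12\av wB$. By H\"older's inequality and (i),
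$$\tfrac12\av wB\le\av{w^\kappa}B^{1/\kappa}\big(|E|/|B|\big)^{1-1/\kappa}\le CK\av wB\big(|E|/|B|\big)^{1-1/\kappa}.$$

(iii) Otherwise there are $u_l\in\PP_k$ and $t_l$ such that $\av{u_l}B=1$, $t_l+\av{\mu_l}{2B}\to0$, and $E_l=\{u_l\le t_l\}\cap B$ has measure at least $\theta|B|$. By Lemma \ref{means}(ii) and (i), the sequence is bounded in $W^{1,1}(B)$. A subsequence converges in $L^1(B)$ and almost everywhere to a polyharmonic function with average $1$. This function vanishes almost everywhere on $\limsup E_l$, a set of positive measure. This contradicts its analyticity. \eop

The next lemma is a localized version of the level set argument of Talenti \cite{Ta}.

\begin{lem}\label{cross}
Let $u\in\PP_k$ be positive, and let $0<\alpha<\beta$. Suppose that each of the sets $\{u\le\alpha\}$ and $\{u\ge\beta\}$ fills a fraction $\theta$ of $B$. Then, for every continuous $f\ge0$,
$$\int_\alpha^\beta f(t)\,dt\le C_\theta\,\av u{4B}\,\frac1{|B|}\int_{B\cap\{\alpha<u<\beta\}}f(u)\,dx .$$
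\end{lem}

{\bf Proof.} Take $B=B_1$. By monotone convergence we may assume that $f$ has compact support in $(\alpha,\beta)$. Put $G(t)=\int_0^tf$ and $A=\int_\alpha^\beta f$. The function $G(u)$ equals $0$ on a fraction $\theta$ of $B$, and $A$ on another such fraction. So Poincar\'e's inequality gives
$$A\le C_\theta\int_Bf(u)|\nabla u| .$$
Let $\eta\ge0$ be a cutoff function supported in $2B$ and equal to $1$ on $B$. By Lemma \ref{local}(i),
$$\int_Bf(u)|\nabla u|^2\le\int\eta\,\nabla G(u)\cdot\nabla u=-\int G(u)\,(\eta\Delta u+\nabla\eta\cdot\nabla u)\le CA\av u{4B}.$$
The Cauchy--Schwarz inequality now yields $A^2\le C_\theta A\av u{4B}\int_Bf(u)$. \eop

For even $k$, this estimate is too weak at levels far below the average of $u$. We improve it by applying it at a different scale for each level. Put
$$\nu=2k-1,\qquad\Lambda=100n,\qquad H(\sigma)=1+\int_1^{\max\{\sigma,1\}}f(\tau^\nu)\,d\tau .$$

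\begin{lem}\label{key}
Let $u$ be a positive solution of (\ref{one}), and let $B$ be a ball of radius $r$ with $\av u{\Lambda B}\le S^\nu$. Let $0<\alpha<\beta$, and suppose that each of the sets $\{u\le\alpha^\nu\}$ and $\{u\ge\beta^\nu\}$ fills a fraction $\theta$ of $B$. Then
$$H(\beta)-H(\alpha)\le\int_\alpha^\beta f(\tau^\nu)\,d\tau\le C_\theta\,(S/r)^{2k},$$
where $C_\theta$ does not depend on $f$.
\end{lem}

{\bf Proof.} Only the second inequality needs proof. Since $\theta\beta^\nu\le\Lambda^nS^\nu$, we may assume $\beta\le S$, after enlarging $S$ by a constant factor. Let $x_0$ be the center of $B$. Replace $u$ by $S^{-\nu}u(x_0+rx)$ and $f(t)$ by $r^{2k}S^{-\nu}f(S^\nu t)$. This reduces the problem to $B=B_1$, $S=1$, $\beta\le1$. Lemma \ref{local}(i) then gives
\begin{equation}\label{mass}
\int_{B_{\Lambda/2}}\mu\le C .
\end{equation}
Constants below may depend on $\theta$.

Fix $j\ge0$, and put
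$$J=(2^{-(j+1)\nu},2^{-j\nu}],\qquad J'=J\cap(\alpha^\nu,\beta^\nu),\qquad\epsilon=2^{1-j}.$$
Divide $Q_0=(-1,1)^n$ into cubes $Q$ of side $\epsilon$. Let $B_Q$ be the ball concentric with $Q$ of radius $2\sqrt n\,\epsilon$. It contains $Q$ and the adjacent cubes. The balls $8B_Q$ lie in $B_{\Lambda/2}$ and have bounded overlap.

{\em Step 1. Each level is crossed in many cubes.}

Let $t\in J'$. Each of the sets $\{u\le t\}$ and $\{u\ge t\}$ fills a fraction $\theta_1=2^{-n}|B_1|\theta$ of $Q_0$. Call $Q$ {\em low} if the first set fills a fraction $\theta_1/2$ of $Q$, and {\em high} if the second does. Every cube is of at least one type, and each type makes up a proportion at least $\theta_1/2$ of all the cubes.

We claim that for at least $c_1\epsilon^{1-n}$ cubes $Q$, the ball $B_Q$ contains both a low cube and a high cube. This is clear if a proportion $\theta_1/4$ of the cubes are of both types. Otherwise, the union of the low cubes and its complement each fill a fraction $\theta_1/4$ of $Q_0$. By the relative isoperimetric inequality in $Q_0$, at least $c\epsilon^{1-n}$ faces then separate a low cube from a cube that is not low, hence is high. The claim follows.

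Call $Q$ {\em good} if $\int_{8B_Q}\mu\le D\epsilon^{n-1}$. By (\ref{mass}), at most $CD^{-1}\epsilon^{1-n}$ cubes are not good. Fix $D$ so that $CD^{-1}\le c_1/2$.

Let $\theta_2=\theta_1|Q|/(2|B_Q|)$. Let $I_Q$ be the interval of all $t\in J$ such that each of $\{u\le t\}$ and $\{u\ge t\}$ fills a fraction $\theta_2$ of $B_Q$. We have shown that
\begin{equation}\label{count}
\sum_{Q\ {\rm good}}\chi_{I_Q}(t)\ge\frac{c_1}2\,\epsilon^{1-n},\qquad t\in J' .
\end{equation}

{\em Step 2. Each good cube contributes.}

Let $Q$ be good, with $I_Q\ne\emptyset$. Since $t\le\epsilon^\nu$ on $J$, Lemma \ref{local}(iii) gives
$$\av u{4B_Q}\le C\big(\epsilon^\nu+\epsilon^{2k-n}D\epsilon^{n-1}\big)\le C\epsilon^\nu .$$
Applying Lemma \ref{cross} to the compact subintervals of $I_Q$, and using $f(u)\le\mu$, we obtain
$$\int_{I_Q}f(t)\,dt\le C\epsilon^{\nu-n}\int_{B_Q\cap\{u\in J\}}\mu .$$
Sum over the good cubes. By (\ref{count}) and the bounded overlap,
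$$\epsilon^{1-\nu}\int_{J'}f(t)\,dt\le C\int_{B_{\Lambda/2}\cap\{u\in J\}}\mu .$$
Substitute $t=\tau^\nu$. Since $\tau$ is comparable to $\epsilon$, the left side is comparable to $\int_{\{\tau^\nu\in J'\}}f(\tau^\nu)\,d\tau$. The intervals $J$ are disjoint, so summing over $j$ and using (\ref{mass}) completes the proof. \eop

\leftline{\bf Proof of Theorem \ref{single}.}
\smallskip

{\bf {\em Part I.} Sufficiency for even $k$.}

Assume $\int_1^\infty H^{-1/2k}<\infty$; in particular $H(\sigma)\to\infty$. By Lemma \ref{means}(i), it is enough to show that $\av u{B_r}$ stays bounded as $r\to\infty$. Suppose it does not.

Let $D$ be a large constant, to be chosen depending only on $n$ and $k$. The constants $C$ below do not depend on $D$. Put
$$b(S)=DS\,H(S)^{-1/2k}.$$
Since $H$ is nondecreasing, we have $b(2S)\le2b(S)$ and $b(S)\le2D\int_{S/2}^SH^{-1/2k}$. Therefore
\begin{equation}\label{sum}
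b(S)\to0\quad\mbox{as }S\to\infty,\qquad\sum_{j\ge0}b(2^jS)<\infty .
\end{equation}
Define
$$R(S)=\min\big\{|x|:\ \av u{B_{b(S)}(x)}\ge2S^\nu\big\}.$$
The set in braces is nonempty by (\ref{cover}). Since $u$ is locally bounded, $R(S)\to\infty$ as $S\to\infty$. We will prove that, for all large $S$,
\begin{equation}\label{step}
R(2S)\le R(S)+5\Lambda^2b(S).
\end{equation}
By (\ref{sum}), the sequence $R(2^jS)$ is then bounded, which is a contradiction.

Fix a large $S$. Write $b=b(S)$ and $R=R(S)$, and let $z$ be a point where the minimum is attained. By continuity and (\ref{cover}),
\begin{equation}\label{inside}
\av u{B_b(z)}=2S^\nu,\qquad\av uB\le2\cdot3^nS^\nu\ \mbox{ for all balls $B\subset B_R$ of radius at least $b$.}
\end{equation}

{\em Step 1. There is a ball near $z$ on which $u$ has a low median.}

Let $\gamma=1/(4\Lambda)$ and $\tau_l=(1-\gamma)^l$. For $y=0$ and for $y=z$, consider the chain of balls
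$$W_l=B_{r_l}\big((1-\tau_l)y\big),\qquad r_l=\gamma\tau_lR,\qquad l=0,1,\dots,l_*,$$
where $l_*$ is the first index with $r_l<b$. Both chains start from the same ball $W_0=B_{\gamma R}$. Moreover,
$$W_{l+1}\subset2W_l,\qquad2\Lambda W_l\subset B_R .$$

Let $\sigma_l^\nu$ be a median of $u$ on $W_l$, with the same $\sigma_0$ for both chains. For $l<l_*$, apply Lemma \ref{key} to the ball $2W_l$, with $\theta=4^{-n}/2$. By (\ref{inside}),
$$|H(\sigma_{l+1})-H(\sigma_l)|\le C(S/r_l)^{2k}.$$
The radii decrease geometrically, so along each chain
$$|H(\sigma_{l_*})-H(\sigma_0)|\le C(S/b)^{2k}=CD^{-2k}H(S).$$

The chain with $y=0$ ends inside $B_1$. For it, $H(\sigma_{l_*})\le H_0$, where $H_0=H(\sup_{B_1}u^{1/\nu})$ does not depend on $S$. Let $W$ be the last ball of the chain with $y=z$, and let $\sigma^\nu$ be its median. If $D$ and then $S$ are large enough, we obtain
\begin{equation}\label{low}
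H(\sigma)\le H_0+CD^{-2k}H(S)\le\tfrac12H(S).
\end{equation}
In particular $\sigma<S$. The radius of $W$ lies in $[b/2,b)$, and its center is within $4\Lambda b$ of $z$. Hence $\{u\le\sigma^\nu\}$ fills a fixed fraction of the ball $B^*=B_{5\Lambda b}(z)$.

{\em Step 2. The averages grow near $z$.}

Suppose that $\av u{\Lambda B^*}\le2\cdot3^n(2S)^\nu$. Then $\av u{B_{2b}(z)}\le C\av u{B_b(z)}$ by (\ref{inside}). By Lemma \ref{local}(ii), the set $\{u\ge S^\nu\}$ fills a fixed fraction of $B_b(z)$, and hence of $B^*$. Lemma \ref{key} and (\ref{low}) now give
$$\tfrac12H(S)\le H(S)-H(\sigma)\le C(S/b)^{2k}=CD^{-2k}H(S).$$
This is false if $D$ is large enough.

Thus $\av u{\Lambda B^*}>2\cdot3^n(2S)^\nu$. Since $b(2S)\le2b$, inequality (\ref{cover}) provides a point $x\in\Lambda B^*$ with $\av u{B_{b(2S)}(x)}>2(2S)^\nu$. This proves (\ref{step}).
\medskip

{\bf {\em Part II.} Sufficiency for odd $k$.}

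Suppose that $u$ is not super polyharmonic. We show that $(C_k)$ fails. Constants here may depend on $u$. Put $M_l=\av u{B_{2^l}}$. By Lemma \ref{means}(i) and (iii),
$$M_l\to\infty,\qquad2^{-n}M_l\le M_{l+1}\le CM_l,\qquad M_l\le C4^{(k-1)l}.$$

If $n\le2$, the series in Lemma \ref{means}(iii) converges only when $\mu\equiv0$. Then $f(u)\equiv0$. Since $u$ is unbounded, $f$ vanishes near $\infty$.

Let $n\ge3$. By Lemma \ref{local}(ii), there is $\theta\in(0,\frac12]$ such that $\{u\ge M_l/2\}$ fills a fraction $\theta$ of $B_{2^l}$ for every $l$. Let $t_l$ be the largest $t$ for which $\{u\ge t\}$ fills a fraction $\theta$ of $B_{2^l}$. Then $M_l/2\le t_l\le M_l/\theta$, and $\{u\le t_l\}$ also fills a fraction $\theta$ of $B_{2^l}$. Whenever $t_l<t_{l+1}$, Lemma \ref{cross} on $B_{2^{l+1}}$ gives
$$\int_{t_l}^{t_{l+1}}f(t)\,t^{\frac1{k-1}-1}dt\le CM_l^{\frac1{k-1}}\av\mu{B_{2^{l+1}}}\le C4^l\av\mu{B_{2^{l+1}}}.$$
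These intervals cover $[t_0,\infty)$. By Lemma \ref{means}(iii), it follows that
\begin{equation}\label{fin}
\int_1^\infty f(t)\,t^{\frac1{k-1}-1}dt<\infty .
\end{equation}
With $t=\tau^{2k-2}$, this says that $(C_k)$ fails.
\medskip

{\bf {\em Part III.} Necessity.}

{\em Case i) $k$ is even and $\int_1^\infty H^{-1/2k}=\infty$.}

For $t\ge1$ put $Y(t)=H(t^{1/\nu})^{\nu/2k}$. This function is nondecreasing, and
\begin{equation}\label{Y}
Y'(t)=\frac1{2k}\,Y(t)^{-1/\nu}\,t^{1/\nu-1}f(t).
\end{equation}
Let $\zeta$ be smooth and nondecreasing, with $\zeta(t)=0$ for $t\le3/2$ and $\zeta(t)=1$ for $t\ge2$. For a large constant $K$, put
$$\Psi(t)=K\zeta(t)\big(Y(t)+Y(2t)\big),\qquad K'=\max_{[1,4]}f .$$
Let $U$ be the solution, on its maximal interval $[0,X)$, of
$$U^{(\nu)}=\Psi(U)+K'x,\qquad U(0)=U''(0)=1,\qquad U^{(j)}(0)=0\ \mbox{ for the other $j<\nu$.}$$
All derivatives of $U$ up to order $2k$ are nonnegative, $U''\ge1$, and
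$$U^{(2k)}=\Psi'(U)U'+K'.$$

We first check that $U^{(2k)}\ge f(U)$. This is clear where $U\le4$. Let $U(x)=t>4$, and choose $x_1<x$ with $U(x_1)=t/2$. On $[x_1,x]$ we have $U^{(\nu)}\ge\Psi(t/2)\ge KY(t)$. So Taylor's formula gives $t\ge KY(t)(x-x_1)^\nu/\nu!$. By convexity,
$$U'(x)\ge\frac t{2(x-x_1)}\ge c\,K^{1/\nu}Y(t)^{1/\nu}t^{1-1/\nu}.$$
Since $\Psi'(t)\ge KY'(t)$, identity (\ref{Y}) yields $U^{(2k)}(x)\ge cK^{1+1/\nu}f(t)$. This is at least $f(t)$ when $K$ is large.

Next we show that $X=\infty$. Suppose $X<\infty$, so that $U(x)\to\infty$ as $x\to X$. Constants may now depend on $K$, $K'$ and $X$. For $x\in[X/2,X)$, put $t=U(x)$ and $Z=Y(2t)\ge1$. On $[0,x]$ we have $0\le U^{(\nu)}\le CZ$, and hence $t\le CZ$. The standard interpolation inequality on $[x-h,x]$ gives
$$U'(x)\le C\big(t/h+Zh^{\nu-1}\big),\qquad0<h\le X/2 .$$
Choosing $h=c(t/Z)^{1/\nu}$, we obtain $U'\le Ct^{1-1/\nu}Z^{1/\nu}$. In terms of $\sigma=(2U)^{1/\nu}$, this reads $\sigma'\le CH(\sigma)^{1/2k}$. Integrating over $[X/2,X)$ gives $\int^\infty H^{-1/2k}<\infty$, a contradiction.

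The odd derivatives of $U$ up to order $\nu$ vanish at $0$. So $u(x)=U(|x_1|)$ belongs to $C^{2k}(\R^n)$. It solves (\ref{one}), and $\Delta u\ge1$.

If $f$ is nondecreasing, put
$$V_0(x)=1+\frac{x^2}2,\qquad V_{l+1}(x)=V_0(x)+\int_0^x\frac{(x-y)^\nu}{\nu!}f(V_l(y))\,dy .$$
By induction, $V_l\le V_{l+1}\le U$. The limit $V$ satisfies $V^{(2k)}=f(V)$ and $V''\ge1$. Then $V(|x_1|)$ solves (\ref{one}) with equality.
\smallskip

{\em Case ii) $k$ is odd and $(C_k)$ fails.}

If $n\le2$, take $u=A+|x|^2$ with $A$ large.

If $n\ge3$, then (\ref{fin}) holds. We look for a radial solution growing like $|x|^{2k-2}$, as in \cite{KNS}. Let
$$\mathcal Jh(r)=\int_0^r\rho^{1-n}\int_0^\rho\tau^{n-1}h(\tau)\,d\tau\,d\rho$$
be the radial inverse of $\Delta$. For $A>0$, consider
$$u=1+\mathcal J^{k-1}V,\qquad V=2A-\mathcal Jf(u).$$
By Schauder's fixed point theorem there is a local solution, and it can be continued while $u$ stays in a compact subset of $(0,\infty)$.

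As long as $A\le V\le2A$, we have $0\le u-1\le CAr^{2k-2}$ and $u'\ge cAr^{2k-3}$. Hence $y=(u-1)^{1/(k-1)}$ satisfies $y'\ge cA^{1/(k-1)}r$. It follows that
$$\mathcal Jf(u)(r)\le\frac1{n-2}\int_0^r\rho f(u(\rho))\,d\rho\le CA^{-\frac1{k-1}}\int_0^\infty f(1+y^{k-1})\,dy .$$
The last integral is finite by (\ref{fin}), so the right side is less than $A$ when $A$ is large. Therefore $V>A$ persists, and the solution is global. It satisfies $(-\Delta)^ku=f(u)$, and $\Delta u=\mathcal J^{k-2}V>0$ for $r>0$. \eop

\section{Two Coupled Inequalities}

In this section we prove Theorem \ref{T3}. We replace Jensen's inequality by a reverse H\"older inequality, valid for every positive exponent. The self-improvement of such inequalities goes back to Iwaniec and Nolder \cite{IN}. We derive it from a variant of the doubling lemma of Pol\'a\v cik, Quittner and Souplet \cite{PQS}.

\begin{lem}\label{select}
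Let $u>0$ be continuous, and let $L\ge2$, $N>0$ and $r>0$. Each ball $B_{4Lr}(z)$ contains a ball $LB$ such that, with $\rho$ the radius of $B$,
$$\av u{LB}\le K\av uB,\qquad r^N\av u{B_r(z)}\le\rho^N\av uB .$$
Here $K$ depends only on $n$, $L$ and $N$.
\end{lem}

{\bf Proof.} Let $B=B_\rho(y)$ maximize $\rho^N\av u{B_\rho(y)}$ subject to $|y-z|+4L\rho\le4Lr$. The maximum is attained, because this quantity tends to zero uniformly as $\rho\to0$. The ball $B_r(z)$ is admissible, which gives the second inequality. So is every ball $B_{\rho/2}(y')$ with $y'\in LB$. Hence $\av u{B_{\rho/2}(y')}\le2^N\av uB$, and (\ref{cover}) gives the first inequality. \eop

\begin{lem}\label{RH}
If $u\in\PP_k$ is positive and $p>0$, then $\av uB^p\le C\av{u^p}{8B}$ for every ball $B$.
\end{lem}

{\bf Proof.} Let $B=B_r(z)$. Let $B'\subset8B$, of radius $\rho$, be the ball given by Lemma \ref{select} with $L=2$ and $N=n/p$. By Lemma \ref{local}(ii), $\av u{B'}^p\le C\av{u^p}{B'}$. Thus
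$$r^n\av uB^p\le\rho^n\av u{B'}^p\le C\int_{8B}u^p .$$
\eop

\leftline{\bf Proof of Theorem \ref{T3}.}
\smallskip

Let $(u,v)$ be a positive solution of (\ref{LE}). Let $B$ be a ball of radius $r$ such that $256B$ does not meet $B_1$. The weights are at least $1$ on $256B$. So Lemmas \ref{RH} and \ref{local}(i) give
$$r^{2k_2}\av uB^p\le C\av v{16B},\qquad r^{2k_1}\av v{16B}^q\le C\av u{256B}.$$
Consequently,
\begin{equation}\label{loop}
r^{2k_1+2k_2q}\av uB^{pq}\le C\av u{256B}.
\end{equation}

{\bf {\em Part I.}} Let $pq>1$ and $|z|\ge2$. Apply Lemma \ref{select} to the ball $B_1(z)$, with $L=256$ and $N=(2k_1+2k_2q)/(pq-1)$. For the selected ball, (\ref{loop}) gives $(\rho^N\av uB)^{pq-1}\le C$. Hence
$$\av u{B_{1/1024}(z)}\le C\qquad\mbox{for all }|z|\ge2 .$$
Since $u$ is locally bounded, (\ref{cover}) shows that $\av u{B_R}$ is bounded as $R\to\infty$. The same holds for $v$, and Lemma \ref{means}(i) proves (i).
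\smallskip

{\bf {\em Part II.}} Let $pq\le1$. By symmetry we may assume that $k_1$ is odd. Take $B=B_r(z)$ with $r\ge1$ and $|z|=300r$. By Lemma \ref{means}(iii),
$$\av u{256B}\le C\av uB,\qquad\av uB\le C\av u{B_{301r}}\le Cr^{2k_1-2}\av u{B_1}.$$
Then (\ref{loop}) gives $r^{2k_1+2k_2q}=O(r^{(2k_1-2)(1-pq)})$ as $r\to\infty$, which is false. This proves (ii).
\smallskip

{\bf {\em Part III.}} Let $pq\le1$, and let $k_1,k_2$ be even. Choose an integer $N\ge1+\frac12\max\{a_1,a_2\}$, and put
$$\phi=\max\{1,1/q\}\,(1+|x|^2)^N,\qquad u=e^{q\phi},\qquad v=e^\phi .$$
Order the power series in $|x|^2$ coefficient by coefficient, and denote this order by $\succeq$. It is preserved by $\Delta$. For $\psi=\phi$ and for $\psi=q\phi$,
$$\Delta e^\psi=(\Delta\psi+|\nabla\psi|^2)e^\psi\succeq(1+|x|^2)^{N-1}e^\psi\succeq e^\psi\succeq0 .$$
Hence $\Delta^je^\psi\ge(1+|x|^2)^{N-1}e^\psi$ for all $j\ge1$. Since $u=v^q$ and $v\ge v^{pq}=u^p$, the pair $(u,v)$ solves (\ref{LE}). This proves (iii). \eop

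\section{General Systems}

As in \cite{CL}, we add the components together. Under (\ref{hyp}) each $u_i$ belongs to $\PP_{k_i}$, and $u_i\le w$. So by Lemma \ref{means}(i), the solution is super polyharmonic as soon as
\begin{equation}\label{goal}
\liminf_{R\to\infty}\av w{B_R}<\infty .
\end{equation}

\leftline{\bf Proof of Theorem \ref{T1}.}
\smallskip

The function $w$ solves (\ref{one}). If $(C_k)$ holds, then $w$ is superharmonic by Theorem \ref{single}, and (\ref{goal}) follows. If $(C_k)$ fails, let $w$ be the example from Theorem \ref{single}, and put $u_i=w/m$. \eop

\leftline{\bf Proof of Theorem \ref{T2}.}
\smallskip

For the necessity in (ii), suppose that (\ref{KO}) fails and that $k_1=k$. Then (\ref{KO}) also fails for $f(\cdot+m-1)$. By Remark \ref{R1} and Theorem \ref{single}, there is a positive solution of $(-\Delta)^ku_1=f(u_1+m-1)$ that is not superharmonic. Take $f_1(u)=f(w)$, and $u_i=1$, $f_i=0$ for $i\ge2$.

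For the sufficiency, suppose that (\ref{goal}) fails. Then $M_l=\av w{B_{2^l}}\to\infty$. Put $\mu_i=(-\Delta)^{k_i}u_i$. Since $f$ is nondecreasing, Lemma \ref{local}(ii) shows that
\begin{equation}\label{mono}
\av w{2B}\le K\av wB\quad\Longrightarrow\quad f\big(\tfrac12\av wB\big)\le C_K\sum_i\av{\mu_i}B .
\end{equation}
If all the $k_i$ are odd, then (\ref{mono}) and Lemma \ref{means}(iii) give $f(M_l/2)\to0$. This is impossible, and (i) follows.

Now assume (\ref{KO}). By monotonicity,
\begin{equation}\label{dy}
\Big(\frac T{f(T)}\Big)^{\frac1{2k}}\le C\int_{T/2}^T\Big(\frac t{f(t)}\Big)^{\frac1{2k}}\frac{dt}t ,
\end{equation}
so $f(T)/T\to\infty$.

{\em Step 1. The averages grow faster than any power.}

Suppose that $M_{l+1}\le KM_l$ for some $K$ and infinitely many $l$. For these $l$, (\ref{mono}) and Lemma \ref{local}(i) give $f(M_l/2)\le C_KM_l$, a contradiction. Thus $M_{l+1}/M_l\to\infty$.

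{\em Step 2. They blow up in a bounded region.}

For a large constant $D$, put
$$b(T)=D\Big(\frac T{f(T)}\Big)^{\frac1{2k}}+T^{-\frac1{2n}},\qquad R(T)=\min\big\{|x|:\ \av w{B_{b(T)}(x)}\ge2T\big\}.$$
Then $b(2T)\le2b(T)$. By (\ref{dy}), $\sum_jb(2^jT)\to0$ as $T\to\infty$. As in Section 2, $R(T)$ is finite and tends to $\infty$.

By (\ref{cover}), $R(3^{-n-1}M_l)\le2^l$ for large $l$. In view of Step 1, there are arbitrarily large $T_0$ with
$$R(T_0)+2\le T_0^{1/2n},\qquad2\sum_{j\ge0}b(2^jT_0)\le1 .$$
We show by induction on $j$ that $R(2T)\le R(T)+2b(T)$ for $T=2^jT_0$. This bounds $R(2^jT_0)$ by $R(T_0)+1$, which is the desired contradiction.

Let $b=b(T)$, and let $z$ realize the minimum $R(T)$. Put $B=B_b(z)$, so that $\av wB=2T$. By the induction hypothesis, $B\subset B_{R(T_0)+2}$. Suppose that $\av w{2B}\le4\cdot3^nT$.

If $k_i$ is even, then $k_i\le k$. Since $b\le1$, Lemma \ref{local}(i) gives
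$$\av{\mu_i}B\le CTb^{-2k}\le CD^{-2k}f(T).$$
If $k_i$ is odd, the averages of $\mu_i$ over the balls $B_R$, $R\ge1$, are bounded by Lemma \ref{means}(iii). So, with $C'$ depending on the solution,
$$\av{\mu_i}B\le C'b^{-n}(R(T_0)+2)^n\le C'T .$$
Now (\ref{mono}) yields $f(T)\le CD^{-2k}f(T)+CC'T$. This is false if $D$ and then $T_0$ are large enough.

Hence $\av w{2B}>4\cdot3^nT$, and (\ref{cover}) gives $R(2T)\le R(T)+2b$. \eop

\section{From PDE Systems to Integral Systems}

The following representation formula is known \cite{CDM}. We include a short proof based on (\ref{piz}).

\begin{lem}\label{rep}
Let $u\in\PP_k$ be super polyharmonic, and let $\ell=\inf u$. Then $\av u{B_R}\to\ell$ as $R\to\infty$. If $n\le2k$, then $u$ is constant. If $n>2k$, then
$$u(x)=\ell+\gamma_k\int_{\R^n}\frac{\mu(y)}{|x-y|^{n-2k}}\,dy .$$
\end{lem}

{\bf Proof.} The function $g$ in the proof of Lemma \ref{means} decreases to a limit, which does not depend on the center $x$. This limit is at most $u(x)$ for every $x$, and at least $\inf u$. So it equals $\ell$. By (\ref{down}), (\ref{piz}) and Tonelli's theorem,
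\begin{align*}
u(x)-\ell&=\int_0^\infty\frac{s^{k-1}}{(k-1)!}\,|g^{(k)}(s)|\,ds\\
&=c\int_1^\infty\tau^{k-1-\frac n2}\Big(1-\frac1\tau\Big)^kd\tau\ \int_{\R^n}\frac{\mu(y)}{|x-y|^{n-2k}}\,dy ,
\end{align*}
where $c$ depends only on $n$ and $k$. If $n\le2k$, the integral in $\tau$ diverges. Then $\mu\equiv0$ and $u\equiv\ell$. If $n>2k$, we identify the constant as $\gamma_k$ by taking for $u$ the Riesz potential of a nonnegative test function. \eop

\leftline{\bf Proof of Theorem \ref{T4}.}
\smallskip

Let $u$ solve the PDE system. It is super polyharmonic by Theorem \ref{T1} or \ref{T2}. By Lemma \ref{rep}, it remains to show that $\ell=\sum_i\inf u_i$ is zero. Lemma \ref{local}(i) gives
\begin{equation}\label{decay}
\av{\mu_i}{B_R}=O(R^{-2k_i})\qquad\mbox{as }R\to\infty .
\end{equation}
We have $w\ge\ell$ and $\av w{B_R}\to\ell$. If $\ell>0$, then $\ell\le w\le2\ell$ on at least half of $B_R$ for large $R$. Hence $\av{f(w)}{B_R}\ge\frac12\min_{[\ell,2\ell]}f>0$, which contradicts (\ref{hyp}) and (\ref{decay}).

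For (\ref{LE}) we use Theorem \ref{T3} instead. If $\inf u>0$, then $(-\Delta)^{k_2}v\ge(\inf u)^p$ outside $B_1$, contrary to (\ref{decay}). In the same way, $\inf v=0$.

Conversely, let $u$ solve the integral system. By Fubini's theorem it solves the PDE system in the sense of distributions. Both sides of each equation are continuous, so it solves the system pointwise. \eop

\leftline{\bf Proof of Corollary \ref{Cor}.}
\smallskip

We use the following result of Le \cite[Theorem 1.5]{Le}, stated in our notation. Let $n\ge2$, $1<\lambda<n$, $c_0>0$, $p,q>0$ and $a_1,a_2\in\R$, and assume (\ref{sub}) with $\lambda$ in place of $2k$. Then there are no positive continuous functions $u,v$ on $\R^n$ such that, at every point,
$$u=c_0|x|^{\lambda-n}*(|x|^{a_1}v^q),\qquad v=c_0|x|^{\lambda-n}*(|x|^{a_2}u^p).$$

A positive solution of (\ref{LE}) is nonconstant, and it is super polyharmonic by Theorem \ref{T3}. So $n>2k$ by Lemma \ref{rep}. By Theorem \ref{T4}, a solution with equality signs would solve the above integral system with $\lambda=2k$ and $c_0=\gamma_k$. This is impossible. \eop

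\end{document}
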